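\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Non-local $\Gamma$-limits of singular perturbation problems with differential constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Poliakovsky conjectured that the $\Gamma$-limit of a singular perturbation problem with a differential constraint is an interfacial energy, and asked whether its density is always given by a periodic cell problem. We disprove the conjecture, and answer the question negatively, for the energy
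\[
\int_\Omega\Big(\e|\nabla^2u|^2+\frac1\e W(\nabla u)\Big)dx .
\]
In every dimension $N\ge3$ we construct a smooth potential with finitely many nondegenerate wells for which no subsequential $\Gamma$-limit is an integral over the jump set. We also compute the $\Gamma$-limit of the critical $W^{1/q,q}$ energy for a planar curl-free model with five wells. It is non-local as well, and it depends on the growth of the potential near the wells.
\end{abstract}

\section{Introduction}
Poliakovsky studied in \cite{PI,PII} a general class of singular perturbation problems subject to a linear differential constraint. The basic example is the two-gradient energy of solid-solid phase transitions. For $v:\Omega\subset\R^N\to\R^{d\times N}$ it reads
\begin{equation}\label{I}
I_\e(v;\Omega):=\begin{cases}\displaystyle\int_\Omega\Big(\e|\nabla v|^2+\frac1\e W(v)\Big)dx&\text{if }v\in H^1,\ \curl v=0,\\
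+\infty&\text{otherwise.}\end{cases}
\end{equation}
Let $I'$ and $I''$ be its lower and upper $\Gamma$-limits in $L^1$ as $\e\to0^+$. Two surface tensions are attached to a flat interface with normal $\nu$ between compatible wells $F^\pm$ of $W$. The first, $E_{abst}(F^+,F^-,\nu)$, is the value of $I'$ at this interface in a unit cube. The second, $E_{per}(F^+,F^-,\nu)$, is the infimum of $I_1$ per unit area over curl-free fields that are periodic along the interface and equal $F^\pm$ when $\pm x\cdot\nu$ is large. Denote their integrals over the jump set $J_v$ by $K^*(v)$ and $K_{per}(v)$. For $W\in C^1$ and bounded curl-free $BV$ fields with values in the wells, it is shown in \cite{PI,PII} that
\begin{equation}\label{bounds}
K^*(v)\le I'(v)\le I''(v)\le K_{per}(v).
\end{equation}
The general conjecture of those papers is that $K^*$ is always the $\Gamma$-limit on such fields. It is also asked in \cite{PII} whether $K^*=K_{per}$.

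Both statements hold when there is no differential constraint \cite{MM,Am,PII}. For two wells, Conti, Fonseca and Leoni \cite{CFL} proved both under additional hypotheses on $W$, and they found that periodic profiles can do better than one-dimensional ones. Interfacial $\Gamma$-limits were also obtained for two frame-indifferent wells, by Conti and Schweizer \cite{CS} in the plane and by Davoli and Friedrich \cite{DF} in all dimensions under an additional anisotropic penalization. Wells depending on $x$ were recently treated in \cite{DDFS}.

We show that both statements are false in general, in a strong sense:
\begin{itemize}
\item The potential is smooth, independent of $x$, and has finitely many nondegenerate wells.
\item The domain is a cube, and the limit fields are \emph{polyhedral}, that is, curl-free and piecewise constant with finitely many flat interfaces.
\item The conjecture cannot be repaired by changing the surface density or by passing to a subsequence.
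\end{itemize}

\begin{theorem}\label{main}
Let $N\ge3$ and $\Omega=(-1,1)^N$. There exist a finite set $\K\subset\R^{8\times N}$ and $W\in C^\infty(\R^{8\times N})$ with
\[
C^{-1}\dist^2(F,\K)\le W(F)\le C\dist^2(F,\K)\qquad\forall F\in\R^{8\times N},
\]
for which the following hold.
\begin{itemize}
\item[(i)] There is no Borel function $g\ge0$ such that every polyhedral $v:\Omega\to\K$ satisfies
\[
I'(v)\le\int_{J_v}g(x,v^+,v^-,\nu_v)\,d\mathcal H^{N-1}\le I''(v).
\]
Hence no subsequential $\Gamma$-limit of $I_\e$ is an interfacial energy.
\item[(ii)] There are a polyhedral $v:\Omega\to\K$ and open sets $U_1,U_2$ with union $\Omega$ such that $I'(v;\Omega)>I''(v;U_1)+I''(v;U_2)$.
\item[(iii)] There are $c>0$ and a single flat interface $v_0$ between two wells such that
\[
\liminf_{\e\to0^+}I_\e(v_\e)\ge I''(v_0)+c\qquad\text{whenever }\ \|v_\e-v_0\|_{L^1}=O(\sqrt\e).
\]
In particular, $E_{abst}<E_{per}$ for this interface.
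\end{itemize}
\end{theorem}

Our second result concerns the fractional counterpart of \eqref{I}. For $q>1$ set
\begin{equation}\label{E}
E_\e(v):=\frac1{|\ln\e|}\int_\Omega\int_\Omega\frac{|v(x)-v(y)|^q}{|x-y|^{N+1}}\,dy\,dx+\frac1\e\int_\Omega W(v)\,dx
\end{equation}
if $\curl v=0$, and $E_\e(v):=+\infty$ otherwise. In \cite{P} Poliakovsky proved an upper bound for such energies under any linear constraint. For $N=2$ it equals $4\int_{J_v}|v^+-v^-|^qd\mathcal H^1$, and the $\Gamma$-limit itself was left open. In the unconstrained double-well case with $q=2$, the limit is a multiple of the perimeter that depends only on the position of the wells \cite{ABS,SV}. With the constraint, neither feature survives.

\begin{theorem}\label{frac}
Let $\Omega=(-1,1)^2$, $q>1$, $\gamma\ge1$ and
\[
\K_0:=\big\{\diag(0,0),\ \diag(0,1),\ \diag(1,0),\ \diag(1,\tfrac12),\ \diag(1,1)\big\}.
\]
Let $W$ be continuous, with $C^{-1}\dist^\gamma(\cdot,\K_0)\le W\le C\dist^\gamma(\cdot,\K_0)$. Then $E_\e$ $\Gamma$-converges in $L^1$ to a functional $E_0$ that is finite exactly on the $\K_0$-valued fields $v=\diag(\alpha(x_1),\chi(x_2))$ with $\alpha,\chi\in BV(-1,1)$. If $\alpha\equiv1$, then $E_0(v)=8\cdot2^{1-q}\|D\chi\|$. Otherwise
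\begin{equation}\label{E0}
E_0(v)=8\|D\alpha\|+4\|D\chi\|\bigg(\big|\{\alpha=0\}\big|+\frac{1+\gamma\,2^{1-q}}{1+\gamma}\,\big|\{\alpha=1\}\big|\bigg).
\end{equation}
\end{theorem}

Thus the cost per unit length of a horizontal interface rises along its whole length once a vertical interface is present anywhere in $\Omega$. The proof splits the seminorm into scales, as in Conti, Garroni and M\"uller \cite{CGM}. A convex combination of two jump costs also appears in the work of Garroni and Palladino \cite{GP}, where it is caused by metastable wells and the limit is local.

Theorem \ref{main} needs a different mechanism. In our example an interface becomes slightly cheaper if some auxiliary phases, invisible in the limit, are present along it. The wells satisfy a pointwise inequality involving a null Lagrangian. It forces the volume of the auxiliary phases within distance $s\e$ of the interface to grow at least like $s^{4/5}$, which is too fast to be stopped at finite elastic cost. A sparse hierarchy of blocks and tubes achieves the required growth with finite surface energy, and finally leaves the domain through its boundary. This exit is closed to a periodic profile, and to an interface enclosed by other phases. The growth estimate is modelled on the Caccioppoli inequality for quasiregular maps. The hierarchy was suggested by the branching constructions of Kohn and M\"uller \cite{KM} and by Robinson's aperiodic tilings \cite{Ro}.

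The potential in Theorem \ref{main} has very many wells and is not frame-indifferent. The theorem makes no claim about $N=2$, and it does not decide whether the whole family $I_\e$ $\Gamma$-converges.

Both theorems are proved in Section \ref{proofs}. The Appendix collects three standard facts used there.

\section{Proof of the main results}\label{proofs}
We take $N=3$ until the end of the proof of Theorem \ref{main}. Write $x=(x',z)$ with $x'=(x_1,x_2)$, and put $\nabla'=(\partial_1,\partial_2)$ and $\Omega_L=(-L,L)^3$. Discs in the $x'$-plane are denoted by $B_r$, and $|\cdot|_\infty$ is the maximum norm. Fix $\beta:=7/8$. For a map $h=(\phi,a,\psi)$ with values in $\R\times\R\times\R^2$, set
\begin{equation}\label{N}
\N(\nabla h):=\partial_3\phi\,\partial_1a-\partial_1\phi\,\partial_3a+\partial_1\psi_1+\partial_2\psi_2=\nabla\phi\cdot j+\Div'\psi,
\end{equation}
where $j:=(-\partial_3a,0,\partial_1a)$. Since $\Div j=0$, this is a null Lagrangian.

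The first lemma constructs the hierarchy.

\begin{lemma}\label{hier}
There is a Lipschitz, piecewise affine map $h^\circ=(\phi,a,\psi)$ on $\R^3$ whose gradient takes finitely many values and which has the following properties.
\begin{itemize}
\item[(a)] $\phi$ and $\psi$ vanish on $\{z<0\}$, and a.e.
\[
|\partial_3\phi|\le1,\qquad|\partial_1a|\le1,\qquad\N(\nabla h^\circ)\ge\beta\,\one_{\{z>0\}}|\partial_1a|.
\]
\item[(b)] For some $\ell_0>0$ and all $c\in\ell_0(\Z+\frac12)^2$, we have $\partial_1a=-1$ in $(c,0)+(1,2)\times(-1,1)^2$.
\item[(c)] $|\supp h^\circ\cap\Omega_L|=o(L^3)$ as $L\to\infty$.
\item[(d)] Put $h_R=(\phi_R,a_R,\psi_R):=Rh^\circ(\cdot/R)$. Let $\Sigma_R$ be the set of $x$ such that $\nabla h_R$ is not constant in $x+\Omega_1$. Let $\Sigma'_R$ be the set of $x$ for which there is no plane such that $(\nabla\phi_R,\nabla a_R,\one_{\{z>0\}})$ is constant in $x+\Omega_1$ on each side of it. Then, for all large $R$ and all $L\ge1$,
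\[
|\Sigma_R\cap\Omega_L|\le CL^2,\qquad|\Sigma'_R\cap\Omega_L|\le CL^2/R .
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: one block.} Let $a_0:=\min\{1,(2-|x|_\infty)_+\}$. For $0<\sigma<\frac12$ let $a_\sigma:=\min\{a_0,(z/\sigma-1)_+\}$, and for $0\le\sigma<\frac12$ let
\[
\phi_\sigma:=-\sgn(x_1)\min\big\{(z-\sigma)_+,\ |x_1|,\ (4-|x|_\infty)_+\big\}.
\]
These functions vanish outside $\Omega_4$. For $\sigma>0$ they also vanish on $\{z\le\sigma\}$. Clearly $|\partial_3\phi_\sigma|\le1$ and $|\partial_1a_\sigma|\le1$. In $\Omega_2$ the last term of the minimum is inactive, so $\partial_1\phi_\sigma\in\{0,-1\}$ there.

Put $\mathcal J:=\partial_3\phi_\sigma\partial_1a_\sigma-\partial_1\phi_\sigma\partial_3a_\sigma$. Near a.e.\ point of $\{z>0\}$, one of the following occurs.
\begin{itemize}
\item $a_\sigma=2-|x_1|$. Then $\sigma<z<|x_1|$, so $\phi_\sigma=-\sgn(x_1)(z-\sigma)$ and $\mathcal J=|\partial_1a_\sigma|=1$.
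\item $a_\sigma=2-z$. Then $1<z<2$, $\partial_1a_\sigma=0$ and $\mathcal J\ge-1$.
\item $a_\sigma$ is constant, or equals $2-|x_2|$ or $z/\sigma-1$. Then $\partial_1a_\sigma=0$ and $\mathcal J\ge0$.
\end{itemize}
Therefore, on $\{z>0\}$,
\begin{equation}\label{block}
\mathcal J-\beta|\partial_1a_\sigma|\ge\tfrac18\one_P-\one_D,
\end{equation}
where $P:=(1,2)\times(-1,1)\times(2\sigma,1)$ and $D:=[-2,2]^2\times[1,2]$. We call $P$ the surplus region of the block and $D$ its deficit region.

\emph{Step 2: placing the blocks.} Set $m:=2305$, $\sigma:=8^{-m}/4$ and, for $k\ge0$,
\[
r_k:=8^k,\qquad\ell_k:=8^{m+3}\,2^{\lfloor k/m\rfloor}r_k,\qquad Z_k:=\ell_k(\Z+\tfrac12)^2 .
\]
Note that $\sum_kr_k/\ell_k<\infty$. At each $c\in Z_k$ place the \emph{block of level $k$}
\[
r_k\,(\phi_\sigma,a_\sigma)\big((x-(c,0))/r_k\big),
\]
with $\sigma$ replaced by $0$ when $k=0$.

The supports of different blocks are at distance at least $1$ from each other. This is clear for equal levels. If $k<k'\le k+m+1$, then $Z_{k'}\subset\ell_k\Z^2$, so the centres are at least $\ell_k/2\ge32r_{k'}$ apart in the maximum norm. If $k'\ge k+m+2$, then one block lies in $\{z\le4r_k\}$ and the other in $\{z\ge16r_k\}$. Let $(\phi,a)$ be the sum of all the blocks. Then (b) holds.

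\emph{Step 3: paying the deficits.} A \emph{slot of level $k$} is a box with base $6r_k\times48r_k$ and height range $[r_k/2,5r_k/2]$. For $2\le i\le m$, the surplus region of a block of level $k+i$ covers this height range. It contains, up to null sets, at least
\[
\lfloor8^i/6\rfloor\,\lfloor8^i/24\rfloor\ge64^i/576
\]
disjoint slots of level $k$.

Consider a square $Q$ of the grid $\ell_{k+m}\Z^2$, and let $n$ be the number of points of $Z_k$ in it. Since $\ell_{k+i}\le2\cdot8^i\ell_k$, each square of this grid contains at least $n/(4\cdot64^i)$ points of $Z_{k+i}$. So it carries at least $(m-1)n/2304=n$ disjoint slots of level $k$ that lie in surplus regions. We assign to the blocks of level $k$ over $Q$ distinct slots over $Q+2\ell_{k+m}(1,1)$. Slots of different levels have disjoint height ranges, so all the assigned slots are essentially disjoint.

Fix a block of level $k$ with centre $c$, and take $r_k$ as the unit of length. Write its slot as $[d_1-3,d_1+3]\times[d_2,d_2+48]\times[\frac12,\frac52]$. Let $g_1$ and $g_2$ be the continuous, compactly supported functions with
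\[
g_1'=\one_{[c_1-2,c_1+2]}-\one_{[d_1-2,d_1+2]},\qquad g_2'=\one_{[c_2-3,c_2+3]}-\tfrac18\one_{[d_2,d_2+48]}.
\]
Then $0\le g_1\le4$ and $0\le g_2\le6$. With distances in the maximum norm, put
\begin{align*}
T_1(x_2,z)&:=\big(4-16\dist\big((x_2,z),[c_2-2,c_2+2]\times[1,2]\big)\big)_+,\\
T_2(x_1,z)&:=\big(6-24\dist\big((x_1,z),[d_1-2,d_1+2]\times[\tfrac34,\tfrac94]\big)\big)_+ .
\end{align*}
Define two \emph{tubes} of level $k$ by $\psi^c_1:=\min\{g_1(x_1),T_1\}$ and $\psi^c_2:=\min\{g_2(x_2),T_2\}$. Let $D^c$ be the deficit region of the block, and let $D':=[d_1-2,d_1+2]\times[c_2-3,c_2+3]\times[\frac34,\frac94]$. Then
\[
\partial_1\psi_1^c\ge\one_{D^c}-\one_{D'},\qquad\partial_2\psi^c_2\ge\one_{D'}-\tfrac18\one_{\rm slot}.
\]
Let $\psi$ be the sum of the pairs $(\psi_1^c,\psi_2^c)$ over all blocks. Adding these inequalities to \eqref{block} gives (a).

Tubes of level $k$ lie at heights in $[r_k/2,5r_k/2]$ and have length at most $C\ell_k$. Hence only boundedly many tubes overlap at any point, and $\nabla h^\circ$ takes finitely many values.

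\emph{Step 4: counting.} Each block or tube of level $k$ is supported in a box with sides at most $Cr_k$, $Cr_k$ and $C\ell_k$. It is affine on the cells cut out by at most $C$ planes. It also lies within $\ell_k/4$ of a coordinate line through a point of some $Z_{k'}$ with $k'\ge k$, as seen in the $x'$-plane. So it avoids $\{|x'|_\infty<\ell_k/4\}$.

It follows that at most $C(L/\ell_k)^2$ pieces of level $k$ meet $\Omega_L$, and none does if $\ell_k>4L$. Thus
\[
|\supp h^\circ\cap\Omega_L|\le CL^2\max_{\ell_k\le4L}r_k=o(L^3),
\]
which is (c). Likewise, for $h_R$,
\[
|\Sigma_R\cap\Omega_L|\le C\sum_k\Big(\frac L{R\ell_k}\Big)^2R^2r_k\ell_k\le CL^2 .
\]
For large $R$, the cube $x+\Omega_1$ meets at most one block of $h_R$. Include $\{z=0\}$ among the planes of each block. If $x\in\Sigma_R'$, then the cube meets a block and two different planes of that block. For a block of level $k$, such points $x$ fill a volume of at most $CRr_k$. Summing over the blocks gives the second bound in (d).
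\end{proof}

We now define the potential. The eight components of $u$ are called $u=(w,p_1,p_2,p_3,h)$, where $h=(\phi,a,\psi)$, and we use the corresponding derivatives as names for the entries of a matrix $F=\nabla u$. Put
\[
\chi:=\partial_3w,\qquad\pi_i:=\partial_ip_i,\qquad\bar\chi:=\min\{|\chi|,1\},\qquad\mu:=\bar\chi\,\min\{|\partial_1a|,1\}.
\]
Let $F(\chi,\pi,H)$ be the matrix with rows $\chi\mathbf e_3$, $\pi_1\mathbf e_1$, $\pi_2\mathbf e_2$, $\pi_3\mathbf e_3$, followed by $H\in\R^{4\times3}$. The set $\K$ consists of
\begin{itemize}
\item the sixteen matrices $F(\chi,\pi,0)$ with $\chi,\pi_i\in\{0,1\}$;
\item the finitely many values of $F\big(\one_{\{z>0\}},(1,1,1),\nabla h^\circ\big)$.
\end{itemize}
Put $C_0:=2\|\nabla h^\circ\|_\infty$. Let $\C$ be the compact set of all $F(\chi,\pi,\nabla h)$ with $\chi,\pi_i\in[0,1]$ and
\begin{gather}
|\partial_3\phi|\le1,\quad|\partial_1a|\le1,\quad|\nabla\phi|+|\nabla\psi|\le C_0\chi,\quad|\nabla h|\le C_0\min_i\pi_i,\label{C1}\\
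\N(\nabla h)\ge\beta\chi|\partial_1a|.\label{C2}
\end{gather}
By Lemma \ref{hier}(a), $\K\subset\C$. For a small parameter $b>0$, define
\begin{align*}
V(y)&:=\min\big\{1,\ b^{-6}\dist^2(y,\{0,1\})\big\},\\
W_0(F)&:=b^{-6}\dist^2(F,\C)+(1-b\mu)V(\chi)+b^2\dist^2(F,\K).
\end{align*}
Then $b^2\dist^2(\cdot,\K)\le W_0\le C_b\dist^2(\cdot,\K)$ for some $C_b$. Take a smooth function between $W_0$ and $W_0+b^2$, and glue it to $C_b\dist^2(\cdot,\K)$ in a small neighbourhood of $\K$. This gives a smooth $W$, comparable to $\dist^2(\cdot,\K)$, with
\begin{equation}\label{W}
W_0\le W\le W_0+b^2 .
\end{equation}
We work with the energy
\[
\I_\e(u;U):=\int_U\Big(\e|\nabla^2w|^2+\e b^2|\nabla^2(p,h)|^2+\frac1\e W(\nabla u)\Big)dx .
\]
The linear substitution $u\mapsto(w,bp,bh)$ turns it into an energy of the form \eqref{I}. We keep the symbols $I'$ and $I''$ for its $\Gamma$-limits, regarded as functionals of $v=\nabla u$. \emph{Unless stated otherwise, the constants $C$ do not depend on $b$, and $b$ is assumed to be sufficiently small.}

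For $0<t<1$, put $\pi_i^t:=\one_{\{|x_i|<t\}}$. The limit fields that we compare on $\Omega=\Omega_1$ are
\[
v_0:=F\big(\one_{\{z>0\}},(1,1,1),0\big),\qquad v_t:=F\big(\one_{\{z>0\}},\pi^t,0\big).
\]
They coincide in $\Omega_t$.

\begin{proposition}\label{upper}
We have
\begin{equation}\label{up1}
I''(v_0)\le8-\ell_0^{-2}b+Cb^2 .
\end{equation}
Moreover, let $v=F(\chi,\pi,0)$ take values in $\K$, where each $\pi_i$ is a function of $x_i$ with at most two jumps. If $\chi$ is constant, then $I''(v)\le Cb^2$. If $\chi=\one_{\{z>0\}}$, then $I''(v)\le8+Cb^2$ and, for $0<t'<1$,
\begin{equation}\label{up2}
I''\big(v;\Omega\setminus\overline{\Omega_{t'}}\big)\le8(1-t'^2)+Cb^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta$ be the characteristic function of $\Omega_{1/2}$, fix a large $R\ge b^{-8}$, and put
\[
u:=\big(z_+*\eta,\ x_1,\ x_2,\ z,\ h_R*\eta\big),\qquad u_\e(x):=\e u(x/\e),\qquad L:=1/\e .
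\]
The first and second derivatives of $u$ are bounded by $C$. By Lemma \ref{hier}(c), $\nabla u_\e\to v_0$ in $L^1(\Omega)$. Also $\I_\e(u_\e;\Omega)=L^{-2}\I_1(u;\Omega_L)$.

We claim that $\nabla u\in\C$ outside $\Sigma_R'$. The conditions \eqref{C1} are convex, so convolution preserves them. For $x\notin\Sigma'_R$, the gradient of $(\phi_R,a_R)$ takes at most two values in $x+\Omega_1$, and they are rank-one connected. Since $\N$ is affine along rank-one lines and linear in $\nabla\psi$, at such $x$ we have
\[
\N(\nabla h_R*\eta)=\N(\nabla h_R)*\eta\ge\beta\big(\one_{\{z>0\}}|\partial_1a_R|\big)*\eta\ge\beta\chi\,|\partial_1a_R*\eta| .
\]
The last inequality holds because either $\one_{\{z>0\}}$ is constant in the cube, or the plane is $\{z=0\}$ and then $\partial_1a_R$ is constant in the cube. This proves the claim. So the first term of $W_0$ contributes at most $Cb^{-6}L^2/R\le Cb^2L^2$.

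Outside $\Sigma_R\cup\{|z|\le1\}$ the energy density vanishes. Hence all the terms with a factor $b^2$, including the one in \eqref{W}, contribute at most $Cb^2L^2$.

Finally, $\chi=z+\frac12$ for $|z|<\frac12$. Thus $|\nabla^2w|^2+V(\chi)$ contributes at most $8L^2$. By Lemma \ref{hier}(b), $\mu=\chi$ on a periodic set of vertical lines of density at least $\ell_0^{-2}$. On each such line, $\int\mu V(\chi)\,dz\ge\int_{1/4}^{3/4}y\,dy=\frac14$. This proves \eqref{up1}.

For the other assertions, convolve $v$ with $\e^{-3}\eta(\cdot/\e)$. The result takes values in $\C$. The jump of $\chi$ then costs at most $2$ per unit area, and everything else costs at most $Cb^2$.
\end{proof}

The next proposition is the heart of the proof. It says that the gain of order $b$ in \eqref{up1} is impossible unless the auxiliary phases occupy a large volume.

\begin{proposition}\label{lower}
Let $0<t\le1$, $\e_n\to0^+$ and $u_n\in H^2(\Omega_t,\R^8)$. Assume that $\partial_3w_n\to\one_{\{z>0\}}$ in $L^1(\Omega_t)$ and that $\int_{\Omega_t}\mu(\nabla u_n)\,dx=O(\sqrt{\e_n})$. Then
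\[
\liminf_{n\to\infty}\I_{\e_n}(u_n;\Omega_t)\ge t^2(8-Cb^2).
\]
\end{proposition}

\begin{proof}
By density we may assume that $u_n$ is smooth up to the boundary. Passing to a subsequence, we may also assume that its energy is at most $8t^2$. Put $L:=t/\e_n$ and $u(x):=u_n(\e_nx)/\e_n$, so that $\I_{\e_n}(u_n;\Omega_t)=t^2L^{-2}\I_1(u;\Omega_L)$. The symbols $o$ and $O$ refer to $n\to\infty$ with $b$ fixed.

Let $e:=\dist(\nabla u,\C)$. Then
\begin{equation}\label{global}
\int_{\Omega_L}e^2\le8b^6L^2,\qquad\int_{\Omega_L}\mu=O(L^{5/2}),\qquad\int_{\Omega_L}|\chi-\one_{\{z>0\}}|=o(L^3).
\end{equation}
Comparing $\nabla u$ with a nearest point of $\C$ gives the pointwise bounds
\begin{equation}\label{pt}
\begin{gathered}
|\nabla'w|\le e,\qquad|\chi-\bar\chi|\le2e,\qquad|\partial_3\phi|\le1+e,\qquad|\nabla h|\le C_0+e,\\
|\nabla\phi|+|\nabla\psi|\le C(\bar\chi+e),\qquad|\partial_1a|\le\mu+(1-\bar\chi)+e,\\
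\N(\nabla h)\ge\beta\mu-C(e+e^2).
\end{gathered}
\end{equation}

\emph{Step 1: good lines.} For $x'\in(-L,L)^2$ put
\[
g(x'):=\int_{-L}^Le^2\,dz,\qquad\lambda(x'):=\int_{-L}^L\Big((\partial_3\chi)^2+(1-b\mu)V(\chi)\Big)dz .
\]
Then $\I_1(u;\Omega_L)\ge\int\lambda\,dx'$. Extend $g$ by zero and let $g^*$ be its maximal function. Let $G_0$ be the set of $x'$ such that
\begin{itemize}
\item $|x'|_\infty<(1-b^2)L$ and $g^*(x')\le b^4$;
\item there are $z_-\in(-L/2,0)$ and $z_+\in(0,L/2)$ with $|\chi(x',z_-)|\le b^3$ and $|\chi(x',z_+)-1|\le b^3$.
\end{itemize}
By \eqref{global} and Lemma \ref{max},
\begin{equation}\label{G0}
|G_0|\ge\big(4-Cb^2-o(1)\big)L^2 .
\end{equation}
Put $G:=\{x'\in G_0:\lambda(x')\le2\}$. For $x'\in G$ choose $\tau=\tau(x')\in(z_-,z_+)$ with $\chi(x',\tau)=\frac12$.

\emph{Step 2: the profile on a good line.} Fix $x'\in G$. For an interval $I$, let $\Lambda(I):=\int_I\big((\partial_3\chi)^2+V(\chi)\big)dz$. The total value of $\Lambda$ is at most $2/(1-b)\le2+4b$. Since $V=1$ outside a set of measure $4b^3$,
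\begin{equation}\label{MM}
\Lambda\big((z_1,z_2)\big)\ge\int_{z_1}^{z_2}2\sqrt{V(\chi)}\,|\partial_3\chi|\,dz\ge2|\chi(z_2)-\chi(z_1)|-8b^3 .
\end{equation}
Suppose that $\chi(z_1)\ge\frac34$ for some $z_1<\tau$. Applying \eqref{MM} between consecutive points among $z_1,z_-,\tau,z_+$ gives a total value of at least $3-Cb^3$, which is impossible. So $\chi<\frac34$ below $\tau$, and in the same way $\chi>\frac14$ above $\tau$.

The set $Z:=\{z:V(\chi)=1\}$ has measure less than $3$. Outside $Z$ we have $|\chi-\one_{\{z>\tau\}}|=b^3\sqrt{V(\chi)}$. Both $(\tau-3,\tau)$ and $(\tau,\tau+3)$ contain points outside $Z$. Hence \eqref{MM} gives $\Lambda((\tau-3,\tau+3))\ge2-Cb^3$, and so
\begin{equation}\label{line}
\lambda(x')\ge2-Cb^3-b\int_{\tau-3}^{\tau+3}\mu\,dz .
\end{equation}
It also follows that $|Z\setminus(\tau-3,\tau+3)|\le Cb$. On $Z$ we use $|\chi-\one_{\{z>\tau\}}|\le1+e$, together with $g(x')\le b^4$. For every interval $I$ disjoint from $(\tau-3,\tau+3)$, we obtain
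\begin{equation}\label{tail}
\int_I|\chi-\one_{\{z>\tau\}}|\,dz\le C\big(b+b^2\sqrt{|I|}\big).
\end{equation}

\emph{Step 3: the interface is flat.} Apply Lemma \ref{poin} to the map $y'\mapsto w(y',\cdot)\in L^2(-L,L)$. For $x'\in G$ and $\rho\le b^2L$ it gives
\begin{equation}\label{flat}
\int_{B_\rho(x')}\|w(y',\cdot)-w(x',\cdot)\|_{L^2}^2\,dy'\le Cb^4\rho^4 .
\end{equation}
Put $r(s):=s^{5/4}/b$, and call $s$ \emph{admissible} if $s\ge8$ and $4r(s)\le b^2L$. Admissible scales satisfy $s\le L^{4/5}$. We claim that, for admissible $s$,
\begin{equation}\label{tau}
x',y'\in G,\quad|x'-y'|\le r(s)\quad\Longrightarrow\quad|\tau(x')-\tau(y')|\le s .
\end{equation}
Indeed, \eqref{flat} on $B_{r(s)}(y')\subset B_{2r(s)}(x')$ gives $\|w(x',\cdot)-w(y',\cdot)\|_{L^2}\le Cbs^{5/4}$. Suppose that $\tau(y')>\tau(x')+s$. Let $\xi$ be the tent function of height $1$ on $(\tau(x')+3,\tau(x')+s-3)$, an interval of length at least $s/4$. By \eqref{tail},
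\[
\frac s8-Cb\sqrt s\le\int\xi\big(\chi(x',z)-\chi(y',z)\big)dz=-\int\xi'\big(w(x',z)-w(y',z)\big)dz\le Cbs^{3/4}.
\]
This is impossible for small $b$, and \eqref{tau} follows.

\emph{Step 4: the growth inequality.} Fix an absolute constant $\Theta\ge5$ with $81(5/\Theta)^\beta\le\Theta^{-4/5}$. Let $s$ be admissible, and put $r:=r(s)$ and $S:=\Theta s$. Take $x'\in G$ and move the origin to $(x',\tau(x'))$. We prove that
\begin{equation}\label{growth}
\int_{B_{2r}\times(-2s,2s)}\mu\le\Big(\frac5\Theta\Big)^\beta\int_{B_{4r}\times(-S,S)}\mu+C\mathcal E,\qquad\mathcal E:=b\,s^{3/4}r^2 .
\end{equation}
Since $g^*(x')\le b^4$,
\begin{equation}\label{err1}
\int_{B_{4r}\times(-2S,2S)}e^2\le Cb^4r^2,\qquad\int_{B_{4r}\times(-2S,2S)}e\le Cb^2\sqrt s\,r^2\le C\mathcal E .
\end{equation}
Next we claim that
\begin{equation}\label{err2}
\int_{B_{4r}\times(-3s,-2s)}\bar\chi+\int_{B_{4r}\times(2s,S)}(1-\bar\chi)\le C\mathcal E .
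\end{equation}
For the first integral, take a cutoff $\xi(z)$ equal to $1$ on $(-3s,-2s)$ and supported in $(-4s,-s)$, with $|\xi'|\le C/s$. Then
\[
\int\xi\,\chi(y',z)\,dz=\int\xi\,\chi(0,z)\,dz-\int\xi'\big(w(y',z)-w(0,z)\big)dz .
\]
Integrate over $y'\in B_{4r}$. By \eqref{tail} and \eqref{flat}, the result is at most $Cr^2(b+b^2\sqrt s+b^2rs^{-1/2})\le C\mathcal E$. By \eqref{pt} and \eqref{err1}, we may replace $\chi$ by $\bar\chi$. The second integral is treated in the same way, with a cutoff supported in $(s,2S)$.

Now fix $z_0\in(-3s,-2s)$. On $U:=B_{4r}\times(z_0,S)$ put
\[
\tilde\phi:=\phi-\phi(\cdot,z_0),\qquad\tilde\psi:=\psi-\psi(\cdot,z_0),\qquad Y(y'):=\int_{-S}^Se(y',z)\,dz .
\]
By \eqref{pt}, \eqref{err1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{hardy}
|\tilde\phi|\le z+3s+Y,\qquad|\tilde\psi|\le Cs+Y,\qquad\int_UY(1+e)\le Cb^2s^{3/2}r^2\le Cs\,\mathcal E .
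\end{equation}
The third component of the field $X:=\tilde\phi\,j+(\tilde\psi,0)$ is $\tilde\phi\,\partial_1a$, which vanishes at $z=z_0$. By \eqref{N},
\[
\Div X=\N(\nabla h)-\mathcal R,\qquad\mathcal R:=-\partial_1\phi(\cdot,z_0)\,\partial_3a+\Div'\psi(\cdot,z_0).
\]
Let $\zeta(y')$ be a cutoff equal to $1$ on $B_{2r}$ and supported in $B_{4r}$, with $|\nabla'\zeta|\le1/r$. Let
\[
\theta(z):=\min\Big\{1,\Big(\frac{5s}{z+3s}\Big)^\beta\Big\}-\theta_*,\qquad\theta_*:=\Big(\frac{5s}{S+3s}\Big)^\beta\le\Big(\frac5\Theta\Big)^\beta .
\]
Then $0\le\theta\le1$ and $\theta(S)=0$. Moreover, $\theta'=0$ for $z<2s$, while $(z+3s)|\theta'|=\beta(\theta+\theta_*)$ for $z>2s$. Integration by parts gives
\begin{equation}\label{ibp}
\int_U\zeta\theta\,\N(\nabla h)=\int_U\zeta\theta\,\mathcal R-\int_U\zeta\theta'\,\tilde\phi\,\partial_1a-\int_U\theta\,\nabla'\zeta\cdot(X_1,X_2).
\end{equation}
We estimate the four integrals.
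\begin{itemize}
\item The left-hand side is at least $\beta\int_U\zeta\theta\mu-C\mathcal E$, by \eqref{pt} and \eqref{err1}.
\item We have $|\mathcal R|\le C(\bar\chi+e)(\cdot,z_0)\,(1+e)$. By \eqref{err1} and \eqref{err2}, the average of $\int_U|\mathcal R|$ over $z_0\in(-3s,-2s)$ is at most $C\mathcal E$. Choose $z_0$ so that $\int_U|\mathcal R|\le C\mathcal E$.
\item By \eqref{hardy}, \eqref{pt}, \eqref{err1} and \eqref{err2},
\[
\int_U\zeta|\theta'|\,|\tilde\phi|\,|\partial_1a|\le\beta\int_{U\cap\{z>2s\}}\zeta(\theta+\theta_*)\mu+C\mathcal E .
\]
\item The last integral is at most $\frac Cr\int_U(s+Y)(1+e)\le Cs^2r=C\mathcal E$ in absolute value.
\end{itemize}
The terms $\beta\int_{U\cap\{z>2s\}}\zeta\theta\mu$ on the two sides of \eqref{ibp} cancel. What remains is
\[
(1-\theta_*)\int_{U\cap\{z<2s\}}\zeta\mu\le\theta_*\int_{U\cap\{z>2s\}}\zeta\mu+C\mathcal E ,
\]
which implies \eqref{growth}.

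\emph{Step 5: iteration.} In the coordinates of $\Omega_L$, put
\[
U_s:=\Omega_L\cap\bigcup_{x'\in G}B_{r(s)}(x')\times\big(\tau(x')-s,\tau(x')+s\big),\qquad M(s):=\int_{U_s}\mu .
\]
For admissible $s$, take a maximal $r(s)$-separated set $\{x_i'\}\subset G$. It has at most $CL^2/r(s)^2$ points. By \eqref{tau}, the cylinders on the left of \eqref{growth}, centred at $(x_i',\tau(x'_i))$, cover $U_s$. The cylinders on the right lie in $U_{\Theta s}$ and overlap at most $81$ times. Hence
\[
M(s)\le\Theta^{-4/5}M(\Theta s)+Cb\,s^{3/4}L^2 .
\]
Iterate this from $s=8$ until the first scale $8\Theta^k$ that is not admissible. Then $\Theta^k\ge c_bL^{4/5}$ with $c_b>0$. Since $\frac34<\frac45$, the errors form a convergent geometric series. By \eqref{global},
\[
M(8)\le\Theta^{-4k/5}\,O(L^{5/2})+CbL^2=O\big(L^{5/2-16/25}\big)+CbL^2=\big(Cb+o(1)\big)L^2 .
\]
Finally, use \eqref{line} on $G$, the inequality $\lambda>2$ on $G_0\setminus G$, and \eqref{G0}. We get
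\[
\I_1(u;\Omega_L)\ge(2-Cb^3)|G_0|-bM(8)\ge\big(8-Cb^2-o(1)\big)L^2 .\qedhere
\]
\end{proof}

For the enclosed interface $v_t$, the volume hypothesis of Proposition \ref{lower} holds automatically.

\begin{lemma}\label{closed}
Let $0<t<1$ and $\e_n\to0^+$. Assume that $\nabla u_n\to v_t$ in $L^1(\Omega)$ and $\sup_n\I_{\e_n}(u_n;\Omega)<\infty$. Then $\int_{\Omega_t}\mu(\nabla u_n)\,dx=O(\sqrt{\e_n})$ along a subsequence.
\end{lemma}

\begin{proof}
Here the constants may depend on $b$, $t$ and the energy bound, and we drop the index $n$. With $e:=\dist(\nabla u,\C)$, we have $\int_\Omega e^2\le C\e$ and $|\partial_2p_1|+|\partial_3p_1|\le2e$. By the Poincar\'e inequality in $(x_2,z)$ and Chebyshev's inequality, there is a line parallel to $\mathbf e_1$ on which the restriction $f$ of $p_1$ satisfies
\begin{gather*}
\int_\Omega|p_1(x)-f(x_1)|^2dx\le C\e,\qquad\int_t^1|f'|\to0,\\
\int_{-1}^1\Big(\e|f''|^2+\frac1\e\dist^2(f',\{0,1\})\Big)\le C .
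\end{gather*}
The last bound shows that $f'$ passes between $\frac13$ and $\frac23$ a bounded number of times. Divide $(t,1)$ into sufficiently many equal intervals. On one of them, $I$, either $f'>\frac13$ throughout or $f'<\frac23$ throughout. Along a subsequence $I$ is fixed, and the first alternative is excluded because $\int_t^1|f'|\to0$. So $|f'|\le2\dist(f',\{0,1\})$ on $I$, and $\|f'\|_{L^2(I)}\le C\sqrt\e$.

For a fixed nonnegative $\xi\in C_c^1(I)$, it follows that
\[
\int_\Omega\xi(x_1)\,\pi_1\,dx=4\int\xi f'\,dx_1-\int_\Omega\xi'(x_1)\,(p_1-f)\,dx\le C\sqrt\e .
\]
By \eqref{C1}, $|\nabla h|\le C_0\pi_1+Ce$ and $|\nabla h|^2\le C|\nabla h|+Ce^2$. Hence the integral of $|\nabla h|+|\nabla h|^2$ over a fixed slab in $\{t<x_1<1\}$ is at most $C\sqrt\e$.

The same argument applies near the other five faces of $\Omega$. So there are fixed boxes $\Omega_t\subset Q\Subset Q'\subset\Omega$ with
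\[
\int_{Q'\setminus Q}\big(|\nabla h|+|\nabla h|^2\big)\le C\sqrt\e .
\]
Let $\bar h$ be the mean of $h$ on the connected shell $Q'\setminus Q$. Take $\zeta\in C_c^\infty(Q')$ equal to $1$ on $Q$, and put $\tilde h:=\zeta(h-\bar h)$. Since $\N$ is a null Lagrangian, the Poincar\'e inequalities in $L^1$ and $L^2$ on the shell give
\[
\int_Q\N(\nabla h)=-\int_{Q'\setminus Q}\N(\nabla\tilde h)\le C\int_{Q'\setminus Q}\big(|\nabla\tilde h|+|\nabla\tilde h|^2\big)\le C\sqrt\e .
\]
The last inequality in \eqref{pt} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let first $N=3$, and fix $b$ so small that $\ell_0^{-2}b$ exceeds the sum of all the terms $Cb^2$ below. Lemma \ref{closed} and Proposition \ref{lower} give
\begin{equation}\label{low}
I'(v_t)\ge t^2(8-Cb^2)\qquad\forall\,t\in(0,1).
\end{equation}

(i) Suppose that $g$ exists. We bound its integral over $J_{v_t}$, which we split into three parts.
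\begin{itemize}
\item On $\{z=0\}\cap\Omega_t$ the traces of $v_t$ are those of $v_0$. This part contributes at most $I''(v_0)$.
\item On $\{z=0\}\setminus\Omega_t$ the traces are, at each point, those of one of the eight fields $F(\one_{\{z>0\}},\pi,0)$ with constant $\pi$. By Proposition \ref{upper}, each of these gives an integrable function on $\{z=0\}\cap\Omega$. So this part tends to zero as $t\to1$.
\item On each of the six planes $\{x_i=\pm t\}$ the traces are, at a.e.\ point, those of one of eight fields in which only $\pi_i$ jumps, and only across that plane. By Proposition \ref{upper}, this part is at most $Cb^2$.
\end{itemize}
Hence $\limsup_{t\to1}I'(v_t)\le8-\ell_0^{-2}b+Cb^2$, by \eqref{up1}. This contradicts \eqref{low}.

(ii) Take $v=v_t$, $U_1=\Omega_t$ and $U_2=\Omega\setminus\overline{\Omega_{t'}}$, with $t'<t$ close to $1$. Since $I''(v_t;\Omega_t)\le I''(v_0;\Omega)$, the claim follows from \eqref{up1}, \eqref{up2} and \eqref{low}.

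(iii) We have $\mu(F)\le|\partial_1a|\le|F-v_0|$. So Proposition \ref{lower} applies with $t=1$, and the first claim follows from \eqref{up1}. Now let $v$ be a periodic profile for this interface, with finite energy per unit area. Then $v_\e:=v(\cdot/\e)$ satisfies $\|v_\e-v_0\|_{L^1}=O(\e)$, and its energy tends to four times the energy of $v$ per unit area. Thus $4E_{per}\ge I''(v_0)+c\ge4E_{abst}+c$.

For $N>3$, add to $W$ the squared norm of the last $N-3$ columns of $F$, and extend all the fields independently of $x_4,\dots,x_N$. The upper bounds are multiplied by $2^{N-3}$. So is \eqref{low}, by Fatou's lemma applied to the three-dimensional slices. For (iii), apply Fatou's lemma to the energy of a slice plus $\delta\e^{-1/2}$ times the $L^1$ norm of $v_\e-v_0$ on that slice, and then let $\delta\to0$. The rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frac}]
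Now $\Omega=(-1,1)^2$. Put $t_*:=1/(1+\gamma)$ and
\begin{equation}\label{Fr}
\F_r(v):=\frac1r\int_{S^1}\int_{\Omega\cap(\Omega-r\omega)}|v(x+r\omega)-v(x)|^q\,dx\,d\omega .
\end{equation}
The double integral in \eqref{E} equals $\int_0^\infty\F_r(v)\,dr/r$. Hence the first term of $E_\e(v)$ equals $\int_{\R}\F_{\e^t}(v)\,dt$.

Let $d(F,F')$ be the minimum of $\sum_i|F_{i+1}-F_i|^q$ over chains in $\K_0$ from $F$ to $F'$. This is a metric. For $v$ as in the statement, put
\[
H_0(v):=4\int_{J_v}|v^+-v^-|^q\,d\mathcal H^1,\qquad H_1(v):=4\int_{J_v}d(v^+,v^-)\,d\mathcal H^1 .
\]
On vertical jumps, and on horizontal jumps with $\alpha=0$, we have $d=1$. On horizontal jumps with $\alpha=1$, we have $d=2^{1-q}|\chi^+-\chi^-|$. If $\alpha\not\equiv1$, then $\chi$ takes only the values $0$ and $1$. So the theorem asserts that
\[
E_0=H_1\quad\text{if }\alpha\equiv1,\qquad E_0=t_*H_0+(1-t_*)H_1\quad\text{otherwise}.
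\]

\emph{Lower bound.} Let $v_\e\to v$ in $L^1$ with bounded energy, along a sequence $\e\to0^+$. Let $k_\e=\diag(\alpha_\e,\chi_\e)$ be a nearest point to $v_\e$ in $\K_0$. Then $\|v_\e-k_\e\|_{L^\gamma}^\gamma\le C\e$. By distinguishing whether or not both values are close to $\K_0$, we get for every $\delta>0$
\[
|k_\e(x)-k_\e(y)|^q\le(1+\delta)|v_\e(x)-v_\e(y)|^q+C_\delta\big(W(v_\e(x))+W(v_\e(y))\big).
\]
Therefore
\begin{equation}\label{proj}
\F_r(k_\e)\le(1+\delta)\F_r(v_\e)+C_\delta\,\e/r .
\end{equation}
By Fatou's lemma, $\liminf\F_{\e^t}(v_\e)$ is finite for a.e.\ $t\in(0,1)$. By \eqref{proj} and Lemma \ref{lsc}, $v$ belongs to $BV(\Omega,\K_0)$. Being diagonal and curl-free, it has the stated form. The same lemma gives $\liminf\F_{\e^t}(v_\e)\ge H_1(v)$ for all $t\in(0,1)$. By Fatou's lemma again, it remains to prove that
\begin{equation}\label{coarse}
\liminf_{\e\to0^+}\F_{\e^t}(v_\e)\ge H_0(v)\qquad\text{if }\alpha\not\equiv1\text{ and }0<t<t_* .
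\end{equation}

Fix $t'\in(t,t_*)$. The energy bound and \eqref{proj} provide $\rho\in(\e^{t_*},\e^{t'})$ with $\int_\rho^{2\rho}\F_r(k_\e)\,dr/r\le C$. Let $\eta_\rho$ be a smooth mollifier at scale $\rho$, supported in $\{\rho<|y|<2\rho\}$. On $\Omega':=(-1+2\rho,1-2\rho)^2$ we then have $\|k_\e-k_\e*\eta_\rho\|_{L^\gamma}^\gamma\le C\rho$.

Since $\curl v_\e=0$, the entries of $v_\e$ satisfy $\partial_1(v_\e^{22}*\eta_\rho)=v_\e^{21}*\partial_2\eta_\rho$. The $\gamma$-th power of the $L^\gamma$ norm of this function is at most $C\e\rho^{-\gamma}\le C\rho$. The same holds for $\partial_2(v_\e^{11}*\eta_\rho)$. By the Poincar\'e inequality, there are functions $\hat\alpha(x_1)$ and $\hat\chi(x_2)$ with
\begin{equation}\label{oneD}
\int_{\Omega'}\big(|\alpha_\e-\hat\alpha|^\gamma+|\chi_\e-\hat\chi|^\gamma\big)dx\le C\rho .
\end{equation}
Put $X:=\{\hat\alpha<\frac12\}$ and $Y:=\{|\hat\chi-\frac12|<\frac14\}$. Since $\diag(0,\frac12)\notin\K_0$, the integrand in \eqref{oneD} is at least $4^{-\gamma}$ on $X\times Y$. Moreover, $|X|$ stays bounded below because $\alpha\not\equiv1$. Thus $|Y|\le C\rho$, and \eqref{oneD} gives $|\{\chi_\e=\frac12\}|\le C\rho=o(\e^t)$.

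So replacing the value $\diag(1,\frac12)$ of $k_\e$ by $\diag(1,0)$ changes $\F_{\e^t}(k_\e)$ by $o(1)$. Lemma \ref{lsc}, applied to the four remaining wells with the discrete metric, and \eqref{proj} now yield \eqref{coarse}.

\emph{Upper bound.} Extend $\alpha$ and $\chi$ to $\R$ without new jumps, and write $v=\nabla(p(x_1),w(x_2))$. If $\alpha\not\equiv1$, let $\kappa:=\e^{t_*}/|\ln\e|$. Let $\zeta(x_1)\in[0,1]$ be a smooth function with compact support in the interior of $\{\alpha=1\}\cap(-1,1)$, such that $\{\zeta=1\}$ is a finite union of intervals. If $\alpha\equiv1$, let $\kappa:=1/|\ln\e|$ and $\zeta\equiv1$.

Near a point $y$ where $\chi$ jumps by $\pm1$, we have $w=\text{const}+\frac12x_2\pm\frac12|x_2-y|$. Replace $|x_2-y|$ by $\max\{|x_2-y|,\kappa\zeta(x_1)\}$, and call the resulting gradient $\tilde v_\e$. It is bounded in $L^\infty$ and in $BV_{loc}$. It differs from $v$ only on a set of area $O(\kappa)$, where it is within $C\kappa|\zeta'|$ of $\diag(1,\frac12)$. In both cases, $\int_\Omega W(\tilde v_\e)=o(\e)$.

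Let $v_\e$ be a standard mollification of $\tilde v_\e$ at scale $\delta:=\e/|\ln\e|$. Then $\|v_\e-\tilde v_\e\|_{L^1(\Omega)}\le C\delta$, so $\int_\Omega W(v_\e)=o(\e)$. Also $\F_r(v_\e)\le C\min\{1,(r/\delta)^{q-1}\}$, and $\F_r(v_\e)=0$ for $r\ge3$. Hence the exponents $t\notin(0,1)$ contribute $o(1)$. For $t\in(0,1)$, the quantities $\F_{\e^t}(v_\e)=\F_{\e^t}(\tilde v_\e)+o(1)$ are uniformly bounded. There are two cases.
\begin{itemize}
\item If $\kappa=o(\e^t)$, then $\F_{\e^t}(\tilde v_\e)=\F_{\e^t}(v)+o(1)\to H_0(v)$.
\item If $\e^t=o(\kappa)$, then over $\{\zeta=1\}$ each unit jump of $\chi$ is seen as two separate jumps of size $\frac12$. Over $\{\alpha=1,\zeta<1\}$ we bound the difference quotients by the total variation. This gives
\[
\limsup_{\e\to0^+}\F_{\e^t}(\tilde v_\e)\le H_1(v)+C\|D\chi\|\,\big|\{\alpha=1,\ \zeta<1\}\big|,
\]
with $C$ independent of $\zeta$.
\end{itemize}
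If $\alpha\equiv1$, the second case holds for all $t\in(0,1)$. Otherwise the first case holds for $t<t_*$ and the second for $t>t_*$. We integrate in $t$ by Fatou's lemma for bounded functions, and then let $\{\zeta=1\}$ exhaust $\{\alpha=1\}$. This gives the upper bound.
\end{proof}

\section{Appendix: Some known results on maximal functions and BV-spaces}
The first fact is the Hardy--Littlewood inequality; see \cite[Chapter I]{St}.

\begin{lemma}\label{max}
For $g\in L^1(\R^2)$, put $g^*(x):=\sup_{\rho>0}|B_\rho|^{-1}\int_{B_\rho(x)}|g|$. Then $|\{g^*>s\}|\le C\|g\|_{L^1}/s$ for all $s>0$.
\end{lemma}

\begin{lemma}\label{poin}
Let $f$ be a $C^1$ map from a disc $B_\rho(x)\subset\R^2$ into a Hilbert space. Assume that $\int_{B_s(x)}\|\nabla f\|^2\le\kappa^2s^2$ for all $s\le\rho$. Then $\int_{B_\rho(x)}\|f-f(x)\|^2\le C\kappa^2\rho^4$.
\end{lemma}

\begin{proof}
Let $f_s$ be the mean of $f$ on $B_s(x)$. The Poincar\'e inequality gives $\int_{B_s(x)}\|f-f_s\|^2\le C\kappa^2s^4$, and hence $\|f_s-f_{s/2}\|\le C\kappa s$. Summing over $s=2^{-k}\rho$ gives $\|f_\rho-f(x)\|\le C\kappa\rho$, and the claim follows.
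\end{proof}

For the properties of $BV$ functions used in the last lemma, see \cite[Chapter 3]{AFP}.

\begin{lemma}\label{lsc}
Let $\Omega=(-1,1)^2$, and let $d$ be a metric on a finite set of matrices $\K$ with $d(F,F')\le|F-F'|^q$. Let $k_n:\Omega\to\K$ converge to $v$ in $L^1$, and let $r_n\to0^+$. If $\liminf_n\F_{r_n}(k_n)<\infty$, with $\F_r$ as in \eqref{Fr}, then $v\in BV(\Omega,\K)$ and
\[
\liminf_{n\to\infty}\F_{r_n}(k_n)\ge4\int_{J_v}d(v^+,v^-)\,d\mathcal H^1 .
\]
\end{lemma}

\begin{proof}
Fix $F\in\K$ and put $f:=d(F,v)$. The difference quotients of $d(F,k_n)$ in a direction $\omega$ converge to $\partial_\omega f$ as distributions. Let $U\Subset\Omega$ be open. By Fatou's lemma, the part of $\F_{r_n}(k_n)$ with $x\in U$ has lower limit at least
\[
\int_{S^1}|\partial_\omega f|(U)\,d\omega=4|Df|(U).
\]
So $f\in BV(\Omega)$ for every $F$, and hence $v\in BV(\Omega,\K)$. Now approximate the sets $J_v\cap\{v^-=F\}$, $F\in\K$, from inside by compact sets. Choose disjoint neighbourhoods $U$ of these compact sets, and add the corresponding inequalities.
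\end{proof}

\end{document}
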